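# Finite-Sample Valid Tests for Diminishing Spillover Effects under Arbitrary Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization tests can assess whether spillover effects exist and whether they are monotone. A finite-sample test of whether they show diminishing returns has been missing. We construct one that needs no exposure mapping, no correct network and no bound on the amount of interference. Its only assumption on the outcomes is that they are nonnegative. The test multiplies simple factors computed on disjoint parts of the network, each with an explicit correction that accounts for all interference between the parts. Under Bernoulli designs, it attains the minimax detection rate on every network of bounded growth. On bounded-degree networks, this rate is also optimal for testing Fisher's sharp null against the same alternatives. On regular networks with randomly drawn response functions, one version of the test is consistent against every alternative that any valid test can detect, even a test that knows the true network. Without nonnegativity, no test has nontrivial power under complete randomization.

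**Keywords:** causal inference, interference, diminishing returns, submodularity, e-value, minimax testing

## 1 Introduction

When treatments spill over between units, the best way to allocate them depends on the curvature of the spillover. Diminishing returns favor spreading treatments out, and they underlie the guarantees for greedy seeding (Kempe et al., 2003). Reinforcement between treatments favors concentrating them. Telling the two apart is a goal of experiments on social contagion (Lee et al., 2025).

Finite-sample inference on spillovers has so far addressed other questions. Conditional randomization tests detect the presence of spillovers (Athey et al., 2018; Basse et al., 2019; Puelz et al., 2022). Huang et al. (2025) test their monotonicity by extending the bounded nulls of Caughey et al. (2023). Liu et al. (2026) test monotonicity through the pairwise imputation method of Zhong (2024). Huang et al. find informal evidence of diminishing returns in a policing experiment. They close with two open problems: a formal test of diminishing returns, and an analysis of power.

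Two obstacles stand in the way. First, concavity relates three potential outcomes, of which only one is observed. Every straight line through the observed point is a boundary case of the null, so no single imputation suggests itself. Second, the monotonicity tests above assume a correct exposure mapping (Aronow and Samii, 2017). Gao et al. (2026) prove that no test of such an assumption has uniform power, so the data cannot certify it.

This paper overcomes both obstacles. We state diminishing returns as submodularity of each unit's outcome in the treatments of all other units, and prove the following.

1. **Validity.** An explicit test has level $\alpha$ in finite samples for all nonnegative submodular outcomes (Theorems 1 and 2). Any unit may affect any other, and a single treatment may move every outcome across its whole range. Nonnegativity cannot be dropped (Proposition 1).
2. **Optimal rate.** On networks of bounded growth with $N$ units and degrees of order $d$, the smallest detectable curvature is of order $\min\{\sqrt{\log(1/\alpha)/(Nd)},\,d^{-2}\}$. The test attains it (Theorems 3 and 4).
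3. **No loss in what can be detected.** On regular networks with independently drawn response functions, a mixture of our tests detects every violation that could be detected if the interference neighborhoods were known (Theorem 5).

Several earlier ideas enter our construction. The modules are a relaxed form of those in Huang et al. (2025). The statistic is an e-value of betting type (Vovk and Wang, 2021; Waudby-Smith and Ramdas, 2024). Shape restrictions on treatment response go back to Manski (1997), and Choi (2017) used monotonicity in place of an interference model. We also use the greedy construction of Edmonds (1970), which is related to the self-bounding property of submodular functions (Vondrák, 2010). The new ingredient is a random masking argument that turns this property into an exponential inequality for sums whose terms all depend on all treatments.

Section 2 states the hypothesis and Section 3 outlines the method. Sections 4 and 5 treat Bernoulli and general designs, Section 6 studies power, and Section 7 concludes. All proofs are in Appendix A.

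## 2 Problem Setup

There are $N$ units. The treatment vector $Z\in\{0,1\}^N$ is drawn from a known design. Unit $i$ has fixed potential outcomes $Y_i(z)$, and we observe $Z$ and $Y_i(Z)$ for all $i$.

**Assumption 1.** $Y_i(z)\ge0$ for all $i$ and $z$.

Any known lower bound can be reduced to this case by a shift. We assume no upper bound and no moment condition.

The analyst may have an undirected network, in which unit $i$ has neighbors $\mathcal N_i$. We use it only to decide where to look for violations. The level of the test does not depend on the network being correct.

### 2.1 Null hypothesis of diminishing returns

For a function $f$ on a binary cube, let $\partial_jf(z)$ be its value at $z_j=1$ minus its value at $z_j=0$, with the other coordinates fixed. The function is *submodular* if $\partial_j\partial_kf\le0$ for all $j\ne k$. Equivalently,
$$f(x\vee z)+f(x\wedge z)\le f(x)+f(z)\quad\text{for all }x,z.$$
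It is *supermodular* if $-f$ is submodular. Our null hypothesis is
$$H_0:\quad z_{-i}\mapsto Y_i(0,z_{-i})\ \text{ is submodular for every } i. \tag{1}$$
In words, treating one unit never raises the marginal spillover of another on a control unit.

Suppose that $Y_i(z)=y_i(z_i,w_i)$, where $w_i$ counts treated neighbors, as in Huang et al. (2025). Then $H_0$ says exactly that
$$y_i(0,w+1)-2y_i(0,w)+y_i(0,w-1)\le0$$
for all $i$ and all feasible $w$. This is the hypothesis that they propose to test. The null (1) is much larger.

**Example 1 (Crime displacement).** In the policing experiment of Collazos et al. (2021), crime on a control street might equal $g_i(\sum_ja_{ij}z_j)$, with $g_i$ nonnegative and concave. This satisfies $H_0$ for any unknown weights $a_{ij}\ge0$. Offenders may therefore move any distance.

**Example 2 (Simple contagion).** In the independent cascade and linear threshold models, one can draw a random graph of live edges before seeding. A unit then adopts exactly when some seed can reach it (Kempe et al., 2003). Given the live edges, every adoption indicator is submodular in the seeds. A rejection of $H_0$ thus rejects all these models, on all networks and with all transmission parameters.

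## 3 Overview of Main Method

The procedure has four steps.

**Step 1.** Choose disjoint sets of units whose treatments will be compared, and attach focal units to each set.

**Step 2.** For each set, compute a score $\varphi_\ell\in[-1,1]$ that tends to be positive when its treatments reinforce each other.

**Step 3.** Compute a load $\sigma_\ell$, which bounds how far the score would fall if the focal outcomes were lowered.

**Step 4.** Multiply the factors $1+\eta_\ell\varphi_\ell-4\eta_\ell^2\sigma_\ell$, and reject if the product is large.

Without interference between the sets, the scores would be independent and Step 3 would be unnecessary. Under $H_0$ they can be strongly dependent. What controls the dependence is that an observed outcome limits the total downward influence that all other units can have on it.

**Lemma 1.** *Let $f\ge0$ be submodular on $\{0,1\}^R$, and fix $z$. There are $\gamma_j\ge0$ with $\sum_j\gamma_j\le2f(z)$ such that*
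$$f(x)\ge f(z)-\sum_{j:\,x_j\ne z_j}\gamma_j\quad\text{for all }x.$$
*If $f$ is also nondecreasing, one can take $\sum_j\gamma_j\le f(z)$.*

To use the lemma, we *mask* a small random fraction of the sets. We replace an outcome by its minimum over the treatments in the masked sets. This minimum is still submodular, and it does not depend on the masked treatments. The scores of the masked sets can therefore be integrated out one at a time. By Lemma 1, masking a fraction $\eta$ lowers an outcome by a fraction at most $2\eta$ on average, and the correction in Step 4 pays for this loss. Masks appear only in the proof; the test itself is not randomized.

## 4 Methodology under Non-Uniform Bernoulli Design

In this section the $Z_j$ are independent, with known probabilities $p_j$.

### 4.1 Preliminary concepts: Modules and scores

**Definition 1.** A *module set* is a collection of pairs $(F_\ell,B_\ell)$ of nonempty sets of units, fixed before randomization. The sets $B_\ell$ of *randomization units* are pairwise disjoint, and their members have $0<p_j<1$. The sets $F_\ell$ of *focal units* do not meet $\bigcup_kB_k$.

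A set $B_\ell$ need not contain the neighborhoods of its focal units.

After randomization, we delete the treated focal units and any module left without a focal unit. We number the remaining modules $1,\dots,L$ and put $R=\bigcup_{\ell\le L}B_\ell$. We then condition on all treatments outside $R$. These determine the deletions, so $Z_R$ still has its Bernoulli law. Under $H_0$, each remaining focal outcome is a nonnegative submodular function of $z_R$.

**Definition 2.** A *score* for the module $(F,B)$ is a function $\varphi:\{0,1\}^B\times[0,\infty)^F\to[-1,1]$ with two properties.

(a) $\mathbb E\,\varphi(Z_B,f(Z_B))\le0$ for every vector $f=(f_i)_{i\in F}$ of nonnegative submodular functions on $\{0,1\}^B$.

(b) There are coefficients $c_i(s,y)\ge0$ such that, whenever $0\le y'\le y$,
$$\varphi(s,y)-\varphi(s,y')\le\sum_{i\in F}c_i(s,y)(y_i-y_i').$$

The *load* of the score is $\sigma(s,y)=\sum_ic_i(s,y)y_i$.

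Property (a) says that the score is valid when nothing outside the module interferes. Property (b) is a one-sided Lipschitz condition.

Our default score is a difference in differences. Split $B$ into nonempty parts $B'$ and $B''$, with treated counts $W'$ and $W''$. Define
$$H'=\mathbb 1\{W'>\mathbb EW'\},\qquad H''=\mathbb 1\{W''>\mathbb EW''\},\qquad \pi_{ab}=\mathbb P(H'=a,H''=b),$$
and put
$$h=(-1)^{H'+H''}\,\pi_*/\pi_{H'H''},\qquad \pi_*=\min_{a,b}\pi_{ab}.$$
Then $|h|\le1$ and $\mathbb Eh=0$. Let $\bar y$ be the mean focal outcome and fix any scale $\tau>0$. The *interaction score* is
$$\varphi=\begin{cases}h\min(\bar y/\tau,\,1/2),&h>0,\\ h\min(\bar y/\tau,\,1),&h<0.\end{cases}\tag{2}$$
The unequal truncation levels allow for unbounded outcomes.

**Lemma 2.** *The function (2) is a score, with load $\sigma=\varphi_+:=\max(\varphi,0)$.*

### 4.2 Testing the diminishing returns hypothesis

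**Algorithm 1.** The inputs are a module set, scores $\varphi_\ell$ and stakes $\eta_\ell\in(0,1)$. The scores and stakes may depend on covariates and on the treatments outside $R$.

1. Delete treated focal units and empty modules.
2. Evaluate each score $\varphi_\ell$ and load $\sigma_\ell$ at the observed treatments and outcomes of its module.
3. Compute
$$\mathcal E=\prod_{\ell=1}^L\big(1+\eta_\ell\varphi_\ell-4\eta_\ell^2\sigma_\ell\big)_+.\tag{3}$$
4. Report the $p$-value $\min(1,1/\mathcal E)$.

**Theorem 1.** *Suppose that the design is Bernoulli and that Assumption 1 and $H_0$ hold. Then $\mathbb E\,\mathcal E\le1$. Consequently,*
$$\mathbb P(\mathcal E\ge1/\alpha)\le\alpha\quad\text{for all }\alpha\in(0,1).$$
*If the focal outcomes are also nondecreasing in $z_R$, the constant 4 in (3) can be replaced by 2.*

**Remark 1 (Tuning).** Any fixed weighted average of statistics of the form (3) also has mean at most one. The analyst can therefore average over stakes, scales, module sets and candidate networks.

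**Remark 2 (Counting violations).** Theorem 1 applies to the subcollection of modules whose focal units satisfy (1). Let $\mathcal E_{(v)}$ be the smallest product of at least $L-v$ of the factors in (3). The least $v$ with $\mathcal E_{(v)}<1/\alpha$ is then a $1-\alpha$ lower confidence bound on the number of modules that contain a violating focal unit.

**Remark 3 (The correction).** The uncorrected product need not have mean at most one. Take two modules with two randomization units each, $p_j=1/2$ and $\tau=2$. Let the outcome in each module indicate that the two treatments in the other module differ. These outcomes are submodular, but
$$\mathbb E(1+\eta\varphi_1)(1+\eta\varphi_2)=1+\eta^2/16.$$
Independent copies make the mean grow exponentially in $L$.

**Remark 4 (Comparison with previous literature).** Sävje et al. (2021) obtain consistency under unknown interference by limiting its amount. Concentration bounds for leave-one-out sums in learning theory assume that each coordinate has a uniformly small influence (Feldman and Vondrák, 2018; Bousquet et al., 2020; Nguyen-Cung and Nguyen, 2026). Neither condition holds under $H_0$. Property testers for submodularity query one function at many points (Palit and Yoshida, 2026), whereas we see many functions at one common point.

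## 5 Methodology under Arbitrary Designs

For a general design, let $P_R$ be the conditional probability mass function of $Z_R$ given the treatments outside $R$. Choose a Bernoulli law $Q$ on $\{0,1\}^R$ with probabilities in $(0,1)$, which may depend on those outside treatments. Define the scores with respect to $Q$.

**Theorem 2.** *Under Assumption 1 and $H_0$, the statistic $\mathcal E\cdot Q(Z_R)/P_R(Z_R)$ has mean at most one for every design.*

The result is useful when $P_R$ is not too far from $Q$. Under complete randomization, suppose that $n_1$ of the $n=|R|$ units are treated, with $0<n_1<n$. Give $Q$ the common probability $n_1/n$. On the support of $P_R$, the ratio $Q/P_R$ is then the modal probability of a binomial law, which is at least $1/(n+1)$. Rejecting when $\mathcal E\ge(n+1)/\alpha$ is therefore valid.

The next result shows why the outcomes must be bounded below. Write $|z|=\sum_jz_j$.

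**Proposition 1.** *Suppose that a test has level $\alpha$ for all real-valued outcomes satisfying $H_0$. Then, for any outcomes whatever and every $k$,*
$$\mathbb P(\text{reject},\ |Z|=k)\le\alpha.$$
*Its power is thus at most $\alpha$ under complete randomization, and at most $(N+1)\alpha$ under any design.*

## 6 Power and Optimality

Throughout this section the design is Bernoulli and $t=\log(1/\alpha)$.

### 6.1 A finite-sample power bound

For outcomes in $[0,1]$, the *default test* uses the interaction scores with $\tau=2$ and the common stake $\eta=\min\{\frac23\sqrt{t/L},\frac14\}$. It rejects when $\mathcal E\ge1/\alpha$. By Theorem 1, it keeps its level for unbounded outcomes too.

**Theorem 3.** *Condition on the treatments outside $R$. Suppose that the outcomes lie in $[0,1]$ and that the mean focal outcome of each module has the form*
$$\bar Y_\ell(z)=r_\ell(z_{B_\ell})+g_\ell(z),$$
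*where $r_\ell$ takes values in $[0,1]$ and $g_\ell$ is supermodular. Put $\Delta=L^{-1}\sum_\ell\mathbb E[h_\ell r_\ell]$. The default test has power at least $1-\beta$ whenever*
$$\Delta\sqrt L\ \ge\ 6\sqrt{\log(1/\alpha)}+15\sqrt{\log(2/\beta)}.$$

Taking $g_\ell=0$ covers arbitrary heterogeneous responses within modules, provided that they reinforce on average. A general $g_\ell$ allows interference of unlimited range under the alternative as well.

Under complete randomization we have $P_R\le(n+1)Q$. The same bound, with $\Delta$ computed under $Q$, therefore holds after dividing $\alpha$ and $\beta$ by $n+1$.

### 6.2 The minimax rate

For $\delta>0$, let $H_1(\delta)$ consist of the outcomes with values in $[0,1]$ such that
$$\partial_j\partial_kY_i(0,z_{-i})\ge\delta\,\mathbb 1\{j,k\in\mathcal N_i\}$$
for all distinct $i,j,k$ and all $z$. Under the count exposure, this says that every second difference of $y_i(0,\cdot)$ is at least $\delta$.

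**Theorem 4.** *Let $\alpha\le1/8$. Suppose that all degrees lie in $[d,Kd]$, with $d\ge2$, and that $p_j(1-p_j)\ge\kappa>0$ for all $j$. Put*
$$\rho=\min\Big\{\sqrt{\frac{\log(1/\alpha)}{Nd}},\ \frac1{d^2}\Big\}.$$
*There are constants $c,C>0$, depending only on $K$ and $\kappa$, for which the following hold.*

*(a) With a greedily constructed module set, the default test has type II error at most $\alpha$ on $H_1(\delta)$ for every $\delta\ge C\rho$.*

*(b) Suppose also that every ball of radius 3 contains at most $Kd$ units. If $\delta\le c\rho$, no level $\alpha$ test of $H_0$ has type II error at most $\alpha$ on $H_1(\delta)$.*

*(c) If $\delta\le c\rho/\sqrt d$, the conclusion of (b) holds without the condition on balls. It holds even for tests that need level $\alpha$ only under Fisher's sharp null of no effect.*

We call the condition in (b) *bounded growth*. It holds for lattices with any interaction radius, for disjoint cliques of comparable size, and for every bounded-degree network, with suitable $K$. The term $d^{-2}$ marks the scale beyond which $H_1(\delta)$ is empty.

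By (a) and (c), on bounded-degree networks the entire null (1) can be tested at the optimal rate for the sharp null. The dependence on $\alpha$ is optimal as well. For disjoint cliques with a common $p_j$, the outcomes used to prove (b) obey the count exposure mapping. Knowing that mapping would therefore not improve the rate.

### 6.3 Consistency against every detectable alternative

The interaction score looks at means. Other scores can detect violations that appear only in the outcome distributions.

Fix $d\ge2$ and a common probability $p\in(0,1)$. Consider $d$-regular networks with $N\to\infty$. Independently of $Z$ and of each other, the units draw pairs $(f_i^0,f_i^1)$ of functions $\{0,1\}^d\to[0,\infty)$ from a law $\Lambda$. Their outcomes are
$$Y_i(z)=f_i^{z_i}(z_{\mathcal N_i}),$$
with the neighbors listed in a fixed order.

Call $\Lambda$ *compatible* if there is a random nonnegative submodular function $G$ such that $G(s)$ has the same law as $f_i^0(s)$ for each $s\in\{0,1\}^d$.

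**Theorem 5.** *(a) Suppose that a test has level $\alpha$ for the nonnegative outcomes that satisfy $H_0$ and depend only on the treatments of the unit and its neighbors. If $\Lambda$ is compatible, the test rejects with probability at most $\alpha$, for every $N$.*

*(b) There is a countable weighted average of statistics (3), not depending on $\Lambda$, that is valid under arbitrary interference and has the following property. For every incompatible $\Lambda$ and fixed $\alpha$, its type II error decays exponentially in $N$.*

Thus, in this model, protection against arbitrary interference does not shrink the set of detectable alternatives. This does not conflict with Gao et al. (2026), since we do not claim power against every violation of $H_0$.

## 7 Concluding Remarks

Diminishing returns can be tested in finite samples without a model of interference. The hypothesis itself, together with nonnegativity, limits the dependence between outcomes enough to calibrate a test with optimal rates.

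Our constants are explicit, but we have not shown that they are sharp, and we have not examined the test numerically. For networks without bounded growth, Theorem 4 leaves a gap of order $\sqrt d$. Finally, Proposition 1 leaves open whether consistent tests exist under Bernoulli designs when the outcomes have no known lower bound.

# Supplementary Material

## A Proof of Results

We use two classical results.

- **Harris (1960).** Under a product law on a binary cube, two nondecreasing functions have nonnegative covariance. By induction, $\mathbb E\prod_\ell g_\ell\ge\prod_\ell\mathbb Eg_\ell$ for nonnegative functions $g_\ell$ that are all nonincreasing.
- **Strassen (1965).** Let $X_0,X_1$ take values in a binary cube, and suppose that $\mathbb Eg(X_0)\le\mathbb Eg(X_1)$ for every nondecreasing $g$. Then they can be coupled so that $X_0\le X_1$.

We also use the inequality $\log(1+x)\ge x-x^2$ for $x\ge-1/2$.

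### A.1 Proof of Lemma 1

Identify binary vectors with subsets of $R$, and let $S$ correspond to $z$. For $T\subseteq S$, put
$$g(T)=\min_{T\subseteq T'\subseteq S}f(T').$$
Then $0\le g\le f$, the function $g$ is nondecreasing, and $g(S)=f(S)$. It is also submodular. Indeed, if $T'$ and $U'$ attain the minima for $T$ and $U$, then
$$g(T)+g(U)\ge f(T'\cup U')+f(T'\cap U')\ge g(T\cup U)+g(T\cap U).$$

List the elements of $S$ as $j_1,j_2,\dots$, and let $S_k=\{j_1,\dots,j_k\}$. Define $\gamma_{j_k}=g(S_k)-g(S_{k-1})\ge0$. These numbers sum to $g(S)-g(\emptyset)\le f(S)$.

For $T\subseteq S$, submodularity gives $g(T\cup S_k)-g(T\cup S_{k-1})\le\gamma_{j_k}$. The left side vanishes when $j_k\in T$. Summing over $k$ gives
$$f(T)\ge g(T)\ge f(S)-\sum_{j\in S\setminus T}\gamma_j\qquad(T\subseteq S).$$

Apply the same argument to the nonnegative submodular function $T\mapsto f(R\setminus T)$ at the set $R\setminus S$. This gives $\gamma_j\ge0$ for $j\notin S$, with sum at most $f(S)$, such that
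$$f(T)\ge f(S)-\sum_{j\in T\setminus S}\gamma_j\qquad(T\supseteq S).$$
If $f$ is nondecreasing, these last weights can be taken to be zero.

For general $T$, combine the two bounds with $f(T)\ge f(T\cap S)+f(T\cup S)-f(S)$. ∎

### A.2 Proof of Lemma 2

*Property (a).* The event $\{H'=1\}$ is increasing. By the results of Harris and Strassen, there are $X_0'\le X_1'$ such that $X_a'$ has the law of $Z_{B'}$ given $H'=a$. Construct $X_0''\le X_1''$ for $B''$ in the same way, independently.

Let $u$ be the mean of the $f_i$ divided by $\tau$, and put $u_{ab}=u(X_a',X_b'')$. Since $u$ is submodular, $u_{00}+u_{11}\le u_{01}+u_{10}$. Moreover,
$$\mathbb E\varphi=\pi_*\,\mathbb E\big[\min(u_{00},\tfrac12)+\min(u_{11},\tfrac12)-\min(u_{01},1)-\min(u_{10},1)\big].$$
If $u_{01}\ge1$ or $u_{10}\ge1$, the bracket is at most $\frac12+\frac12-1=0$. Otherwise it is at most $u_{00}+u_{11}-u_{01}-u_{10}\le0$.

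*Property (b).* If $h<0$, lowering the outcomes cannot lower $\varphi$, so we take $c_i=0$. We do the same if $y=0$.

Otherwise $h>0$ and $\bar y>0$. Since $\min(u,\frac12)/u$ is nonincreasing, $\varphi(s,y')\ge\varphi(s,y)\,\bar y'/\bar y$. Hence (b) holds with $c_i=\varphi(s,y)/\sum_ky_k$. In all cases the load is $\varphi_+$. ∎

### A.3 Proof of Theorem 1

Condition on the treatments outside $R$, and write $f_i$ for the focal outcomes as functions of $z\in\{0,1\}^R$. We use only that the $f_i$ are nonnegative and submodular. Number the modules so that $\eta_1\ge\dots\ge\eta_L$.

*1. Masked products have mean at most one.* For $C\subseteq R$, define
$$f_i^C(z)=\min\{f_i(x):x_j=z_j\text{ for all }j\notin C\}.$$
This function is nonnegative and does not depend on $z_C$. It is submodular, as one sees by applying the submodular inequality to the minimizers at two points.

For $A\subseteq[L]$, let $C(A,\ell)=\bigcup_{k\in A,\,k>\ell}B_k$. Put
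$$\varphi_\ell^A(z)=\varphi_\ell\big(z_{B_\ell},(f_i^{C(A,\ell)}(z))_{i\in F_\ell}\big),\qquad M_A(z)=\prod_{\ell\in A}\big(1+\varphi_\ell^A(z)\big).$$
All the factors are nonnegative, and the factor with index $\ell$ does not depend on $z_{B_k}$ for any $k\in A$ with $k>\ell$.

Let $k$ be the largest element of $A$. Only the factor with index $k$ depends on $z_{B_k}$. With all other coordinates fixed, its mean over $Z_{B_k}$ is at most one, by Definition 2(a). Repeating this for the remaining factors in decreasing order gives $\mathbb EM_A(Z)\le1$. Therefore
$$M(z)=\sum_{A\subseteq[L]}\ \prod_{\ell\in A}\eta_\ell\prod_{\ell\notin A}(1-\eta_\ell)\,M_A(z)$$
satisfies $\mathbb EM(Z)\le1$. It remains to show that $M(z)\ge\mathcal E(z)$ for every $z$.

*2. The loss from masking.* Fix $z$. Let $\varphi_\ell$, $\sigma_\ell$ and $c_{\ell i}$ denote the values at $z$ and the unmasked outcomes. Let $\gamma_{ij}$ be the weights that Lemma 1 gives for $f_i$ at $z$. Then
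$$0\le f_i(z)-f_i^C(z)\le\sum_{j\in C}\gamma_{ij}.$$
Put $\lambda_{\ell k}=\sum_{i\in F_\ell}c_{\ell i}\sum_{j\in B_k}\gamma_{ij}\ge0$. Definition 2(b) and the disjointness of the $B_k$ give
$$\varphi_\ell^A(z)\ge\varphi_\ell-\sum_{k\in A,\,k>\ell}\lambda_{\ell k},\qquad\sum_k\lambda_{\ell k}\le2\sigma_\ell.\tag{A.1}$$

Define $g_\ell\equiv1$ if $\varphi_\ell=-1$, and otherwise
$$g_\ell(A)=\Big(1-\frac{\mathbb 1\{\ell\in A\}}{1+\varphi_\ell}\sum_{k\in A,\,k>\ell}\lambda_{\ell k}\Big)_+.$$
Each $g_\ell$ is nonnegative and nonincreasing in $A$, and equals one when $\ell\notin A$. By (A.1),
$$M_A(z)\ge\prod_{\ell\in A}(1+\varphi_\ell)\prod_{\ell=1}^Lg_\ell(A).$$

*3. Averaging over masks.* Let $\widetilde{\mathbb E}$ be the expectation over a random set $A$ that contains each $\ell$ independently with probability
$$\theta_\ell=\frac{\eta_\ell(1+\varphi_\ell)}{1+\eta_\ell\varphi_\ell}.$$
This expression increases in $\varphi_\ell$, so $\theta_\ell\le2\eta_\ell/(1+\eta_\ell)\le2\eta_\ell$. Part 2 and Harris's inequality give
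$$M(z)\ge\prod_\ell(1+\eta_\ell\varphi_\ell)\ \widetilde{\mathbb E}\prod_\ell g_\ell(A)\ge\prod_\ell\Big[(1+\eta_\ell\varphi_\ell)\,\widetilde{\mathbb E}g_\ell\Big].$$

For $k>\ell$ we have $\theta_k\le2\eta_k\le2\eta_\ell$. Hence, if $\varphi_\ell>-1$,
$$\widetilde{\mathbb E}g_\ell\ge1-\frac{\theta_\ell}{1+\varphi_\ell}\sum_{k>\ell}\theta_k\lambda_{\ell k}\ge1-\frac{4\eta_\ell^2\sigma_\ell}{1+\eta_\ell\varphi_\ell}.$$
The final bound is trivial if $\varphi_\ell=-1$. Since also $\widetilde{\mathbb E}g_\ell\ge0$, each bracket is at least $(1+\eta_\ell\varphi_\ell-4\eta_\ell^2\sigma_\ell)_+$.

Thus $M\ge\mathcal E$, and $\mathbb E\,\mathcal E\le1$. Markov's inequality gives the bound on the level. For nondecreasing outcomes, Lemma 1 replaces $2\sigma_\ell$ by $\sigma_\ell$ in (A.1), which halves the constant. ∎

### A.4 Proofs of Theorem 2 and Proposition 1

For Theorem 2, condition on the treatments outside $R$. The mean of the statistic is
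$$\sum_{z:\,P_R(z)>0}Q(z)\mathcal E(z)\le\mathbb E_Q\mathcal E\le1,$$
by Theorem 1. ∎

For Proposition 1, fix any outcomes $Y$ and put
$$\widetilde Y_i(z)=Y_i(z)-D(|z|-k)^2.$$
Every mixed second difference of $(|z|-k)^2$ equals 2. So $\widetilde Y$ satisfies $H_0$ when $D$ is large enough. It agrees with $Y$ whenever $|z|=k$. Hence the probability under $Y$ of rejecting with $|Z|=k$ is at most the probability of rejecting under $\widetilde Y$, which is at most $\alpha$. Summing over the possible values of $k$ gives the last assertion. ∎

### A.5 Proof of Theorem 3

*1. A sufficient condition for rejection.* For outcomes in $[0,1]$ and $\tau=2$, we have $\varphi_\ell=h_\ell\bar Y_\ell/2$ and $\sigma_\ell\le1/2$. Suppose that
$$\sum_\ell h_\ell\bar Y_\ell\ge6\sqrt{Lt}.$$
The left side is at most $L$, so $\sqrt{t/L}\le1/6$ and $\eta=\frac23\sqrt{t/L}$. Each number $\eta\varphi_\ell-4\eta^2\sigma_\ell$ has absolute value at most $\eta/2$. Therefore
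$$\log\mathcal E\ge\eta\sum_\ell\varphi_\ell-\tfrac94\eta^2L\ge2t-t=t,$$
and the test rejects.

This calculation holds for every $t>0$. Together with Theorem 1, it shows that any submodular functions $f_\ell:\{0,1\}^R\to[0,1]$ satisfy
$$\mathbb P\Big(\sum_\ell h_\ell f_\ell(Z)\ge6\sqrt{Ls}\Big)\le e^{-s}\qquad(s>0).\tag{A.2}$$

*2. Behavior under the alternative.* Since $g_\ell=\bar Y_\ell-r_\ell\in[-1,1]$, the function $f_\ell=(1-g_\ell)/2$ is submodular with values in $[0,1]$. We can write
$$\sum_\ell h_\ell\bar Y_\ell=\sum_\ell h_\ell(1+r_\ell)-2\sum_\ell h_\ell f_\ell.$$

Let $s=\log(2/\beta)$. The first sum on the right has independent terms in $[-2,2]$, and its mean is $L\Delta$. By Hoeffding's inequality, it is at least $L\Delta-3\sqrt{Ls}$ except with probability $e^{-s}$. By (A.2), the subtracted term is at most $12\sqrt{Ls}$ except with probability $e^{-s}$.

With probability at least $1-\beta$, the left side is therefore at least $L\Delta-15\sqrt{Ls}\ge6\sqrt{Lt}$. Part 1 completes the proof. ∎

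### A.6 Proof of Theorem 4

**Part (a).**

*1. Modules.* Let $b=\max\{1,\lfloor d/4\rfloor\}$. Then $b\ge d/7$ and $d-2b+1\ge d/2$.

As long as some unused unit has at least $2b$ unused neighbors, make it the focal unit of a new module. Take $2b$ of those neighbors as the randomization units, split into two parts of size $b$. Mark all $2b+1$ units as used.

Suppose that the process stops with $L_0$ modules and $U=(2b+1)L_0$ used units. Each unused unit then has at least $d/2$ used neighbors. Counting edges gives $(N-U)d/2\le UKd$, and so
$$L_0\ge\frac N{9Kb}.$$

*2. The number of remaining modules.* Consider outcomes in $H_1(\delta)$. Summing mixed differences over $B'\times B''$ shows that $\delta b^2$ is at most a difference in differences of numbers in $[0,1]$. Hence $\delta b^2\le2$. In particular, $H_1(\delta)$ is empty for $\delta>98/d^2$. Taking $C>98$, we may assume that $\delta\ge C\sqrt{t/(Nd)}$.

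These two bounds on $\delta$ give $N\ge C^2tb/28$, and hence $L_0\ge C^2t/(252K)$. The focal units are untreated independently, each with probability at least $\kappa$. By Chernoff's bound, $L\ge\kappa L_0/2$ except with probability $e^{-\kappa L_0/8}$. This is at most $\alpha/2$ when $C$ is large.

*3. The signal.* In each module, take $r=\delta W'W''/2\in[0,1]$. By the definition of $H_1(\delta)$, the focal outcome minus $r$ is supermodular.

Let $X=W'-\mathbb EW'$, and let $v=\mathbb EX^2\in[\kappa b,b/4]$. Since $\mathbb EX^4\le3v^2+v$, Hölder's inequality gives
$$\mathbb EX_+=\frac12\mathbb E|X|\ge\frac{v^{3/2}}{2\sqrt{\mathbb EX^4}}\ge\frac v{2\sqrt{1+3v}}\ge\frac{\kappa\sqrt b}3.$$
With $\pi'=\mathbb P(H'=1)$, we have
$$D':=\mathbb E[W'\mid H'=1]-\mathbb E[W'\mid H'=0]=\frac{\mathbb EX_+}{\pi'(1-\pi')}.$$
Define $\pi''$ and $D''$ in the same way. Since $\pi_*\ge\pi'(1-\pi')\pi''(1-\pi'')$,
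$$\mathbb E[hW'W'']=\pi_*D'D''\ge\kappa^2b/9.$$

It follows that $\Delta\ge\delta\kappa^2b/18$. On the event $L\ge\kappa L_0/2$, we get
$$\Delta\sqrt L\ge c'\delta\sqrt{Nd}\ge c'C\sqrt t,$$
where $c'>0$ depends only on $K$ and $\kappa$. Apply Theorem 3 with $\beta=\alpha/2$, noting that $\log(4/\alpha)\le2t$. For large $C$, the total type II error is at most $\alpha$.

**Parts (b) and (c).**

*1. Two priors.* Suppose that the units are partitioned into $J$ clusters. Suppose also that each cluster $m$ has a set $U_m$, of size at most $u$, that contains $\mathcal N_i$ for all its members $i$. We show that the two errors cannot both be at most $\alpha$ if
$$\delta\le\min\Big\{\frac1{4u^2},\ \frac13\sqrt{\frac t{Ju^2}}\Big\}.\tag{A.3}$$

For a set $U$, put
$$q_U(z)=\sum_{j<k;\ j,k\in U}(z_j-p_j)(z_k-p_k).$$
Draw $a_1,\dots,a_J$ independently from the density $\psi^2$, where $\psi(x)=2\cos(2\pi(x-\frac12))$ on $[\frac14,\frac34]$ and $\psi=0$ elsewhere. For a unit $i$ in cluster $m$, define
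$$Y_i^{\rm alt}=a_m+\delta q_{\mathcal N_i},\qquad Y_i^{\rm null}=a_m-\delta(q_{U_m}-q_{\mathcal N_i}).$$
Each perturbation has absolute value at most $\delta u^2/2\le1/8$, so both outcomes lie in $[0,1]$. Since $\partial_j\partial_kq_U=\mathbb 1\{j,k\in U\}$, the first family lies in $H_1(\delta)$ and the second satisfies $H_0$.

*2. The priors are hard to distinguish.* Subtract the known quantity $\delta q_{\mathcal N_i}(Z)$ from each observed outcome. The data reduce to $Z$ and one number per cluster. That number is $a_m$ under the alternative and $a_m-\delta q_{U_m}(Z)$ under the null.

Since $\int(\psi')^2=4\pi^2$, a shift by $s$ with $|s|\le1/8$ has Hellinger affinity
$$\int\psi(x)\psi(x-s)\,dx\ge1-2\pi^2s^2\ge e^{-4\pi^2s^2}.$$
Also $\mathbb Eq_{U_m}^2\le u^2/32$. By Jensen's inequality and (A.3), the affinity between the two laws of the data is at least
$$\mathbb E\exp\Big(-4\pi^2\delta^2\sum_mq_{U_m}(Z)^2\Big)\ge e^{-\pi^2\delta^2Ju^2/8}\ge e^{-\pi^2t/72}>\alpha^{1/6}\ge2\sqrt\alpha.$$
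The last step uses $\alpha\le1/8$.

If a test had both errors at most $\alpha$, the Cauchy–Schwarz inequality on its rejection and acceptance regions would bound the affinity by $2\sqrt\alpha$. This is a contradiction. The same argument covers randomized tests.

*3. Choice of clusters.* For (b), choose a maximal set of centers at pairwise distance at least 3. Their neighborhoods are disjoint, so $J\le N/d$. Assign each unit to a center within distance 2, and let $U_m$ be the ball of radius 3 about center $m$. Then (A.3) with $u=Kd$ holds for $\delta\le c\rho$.

For (c), let each unit be its own cluster, with $U_i=\mathcal N_i$. Then $Y_i^{\rm null}=a_i$, which satisfies the sharp null. Now (A.3) with $J=N$ and $u=Kd$ holds for $\delta\le c\rho/\sqrt d$. ∎

For disjoint cliques, take each cluster and its set $U_m$ to be a clique. With a common $p_j$, both $q_{U_m}$ and $q_{\mathcal N_i}$ are functions of $(z_i,w_i)$. This justifies the comment after Theorem 4.

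### A.7 Proof of Theorem 5

**Part (a).** Replace each $f_i^0$ by an independent copy of $G$. Given $Z=z$, the observed outcomes are independent under both models, with the same marginal laws. The law of the data is therefore unchanged. Every realization of the new model satisfies the restricted null, so the rejection probability is at most $\alpha$.

**Part (b).**

*1. The test.* Choose a maximal set of units at pairwise distance at least 3, and use the modules $(\{i\},\mathcal N_i)$ for these units. There are $L_0\ge N/(d^2+1)$ of them.

Let $v(y)=y/(1+y)$. Consider the functions $\psi(s,x)$ on $\{0,1\}^d\times[0,1]$ that meet three conditions:

- For each $s$, $\psi(s,\cdot)$ is a polynomial with rational coefficients.
- $|\psi|\le1$ and $|\partial\psi/\partial x|\le1$.
- $\varphi(s,y)=\psi(s,v(y))$ satisfies Definition 2(a).

For $0\le y'\le y$,
$$\varphi(s,y)-\varphi(s,y')\le v(y)-v(y')\le\frac{y-y'}{1+y}.$$
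So each such $\varphi$ is a score, with load $v(y)\le1$.

Enumerate the pairs consisting of such a score and a rational stake in $(0,1)$. Let $\mathcal E_k$ be the statistic (3) that uses the $k$th pair in every module. Reject when $\sum_{k\ge1}2^{-k}\mathcal E_k\ge1/\alpha$. This test is valid by Theorem 1.

*2. Separation.* Let $\mathcal K$ be the closure, in $[0,1]^{\{0,1\}^d}$, of the set of functions $v\circ f$ with $f$ nonnegative and submodular. Let $S$ have $d$ independent Bernoulli$(p)$ coordinates. Let $\mathcal C$ be the set of laws of $(S,g(S))$, where $g$ is a random element of $\mathcal K$ independent of $S$. This set is convex. It is also weakly compact, being a continuous image of the set of probability measures on $\mathcal K$.

Let $\mu$ be the law of $(S,v(f_i^0(S)))$. Suppose that $\mu\in\mathcal C$, represented by $g$. Every $s$ has positive probability, so $g(s)$ has the law of $v(f_i^0(s))$ for each $s$. In particular, all values of $g$ are almost surely less than one. Then $G=v^{-1}\circ g$ is a finite limit of nonnegative submodular functions, and so is itself nonnegative and submodular. This makes $\Lambda$ compatible.

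For incompatible $\Lambda$ we therefore have $\mu\notin\mathcal C$. The Hahn–Banach theorem, followed by subtraction of a constant, gives a continuous $\psi$ with
$$\int\psi\,d\mu>0>\max_{\nu\in\mathcal C}\int\psi\,d\nu.$$
Both inequalities survive a sufficiently close uniform approximation by rational polynomials, and multiplication by a small positive rational. We may thus assume that $\psi$ meets the first two conditions in part 1. Taking $g$ deterministic shows that it meets the third.

*3. Exponential consistency.* Put $m=\int\psi\,d\mu\in(0,1]$, and choose a rational $\eta\in(0,m/10]$. Let $k$ be the index of this pair. Since $|\eta\varphi-4\eta^2\sigma|\le1.4\eta$,
$$\log(1+\eta\varphi-4\eta^2\sigma)\ge\eta\varphi-6\eta^2.$$
Count a deleted module as contributing the factor 1. Then $\log\mathcal E_k$ is a sum of $L_0$ independent, identically distributed, bounded terms. Their mean is at least $(1-p)(\eta m-6\eta^2)>0$.

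By Hoeffding's inequality, $\mathbb P(\mathcal E_k<2^k/\alpha)$ decays exponentially in $L_0$, and hence in $N$. Outside this event, the test rejects. ∎
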